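\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\id}{\mathrm{id}}

\title{On the Boundedness of Zero-cycles on Complex Surfaces}
\author{Claude}
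\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety $X$ has bounded $\CH_0$ if there is a degree above which every zero-cycle on $X$, over any extension of the ground field, is rationally equivalent to an effective one.
We determine the smooth projective complex surfaces with this property: they are those whose Albanese map on zero-cycles of degree zero is bijective over every field.
In particular, $\CH_0$ is unbounded for all Enriques surfaces.
The classification comes from a structure theorem valid in any dimension: if $\CH_0$ is bounded, then $X$ has a universal zero-cycle, its Albanese kernel is parametrized by a unirational variety, and $H_1(X,\Z)$ is torsion-free.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Outline}\label{1}

Let $X$ be a smooth, geometrically connected, projective variety over a field $k$.
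Following Voisin \cite{VoUnb}, we say that $X$ has \emph{bounded} $\CH_0$ if there is an integer $N$ with the following property: for every field extension $F/k$, every zero-cycle on $X_F$ of degree at least $N$ is rationally equivalent to an effective zero-cycle.
Curves have this property by Riemann--Roch, with $N$ equal to the genus.

This paper answers the question of which complex surfaces have bounded $\CH_0$.
On the positive side there is the following result, which extends the work of Colliot-Th\'el\`ene and Coray on conic bundles \cite{CTC}.

\begin{theorem*}[Colliot-Th\'el\`ene \cite{CT}]
Let $X$ be a geometrically rational surface with a rational point, over a field of characteristic zero. Then $X$ has bounded $\CH_0$.
\end{theorem*}

On the negative side, holomorphic forms give an obstruction which is already visible for $F=\C$.

\begin{theorem*}[Mumford \cite{Mum}, Roitman \cite{Roi}]
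If a complex variety $X$ has bounded $\CH_0$, then $H^0(X,\Omega^p_X)=0$ for all $p\geq 2$.
\end{theorem*}

This obstruction is not the only one. Using differential forms on a specialization to characteristic two, Voisin proved the following.

\begin{theorem*}[Voisin \cite{VoUnb}]
In characteristic zero there are smooth Fano hypersurfaces, of dimension at least three, whose $\CH_0$ is unbounded.
\end{theorem*}

Boundedness is a stable birational invariant (see remark \ref{rem:birational}), so it holds for complex ruled surfaces. Two families of complex surfaces therefore remain:
\begin{enumerate}
\item the non-rational surfaces with $p_g=q=0$, such as Enriques and Godeaux surfaces;
\item the non-ruled surfaces with $p_g=0$ and $q=1$, such as bielliptic surfaces.
\end{enumerate}
For these surfaces the question concerns zero-cycles over fields that are not algebraically closed. We treat both families at once, and the dimension of $X$ plays no role until the last section.

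\subsection{Results}
From now on $X$ is a complex variety and $A=\Alb(X)$. For a field $F\supseteq \C$, write $A_0(X_F)$ for the group of zero-cycle classes of degree zero, and set
\[
T(F)=\ker\big(\alb : A_0(X_F)\longrightarrow A(F)\big).
\]
A \emph{universal zero-cycle} for $X$ is a class in $A_0(X_{\C(A)})$ whose image under $\alb$ is the generic point of $A$ (see \cite{VoGeo}).

If $Y$ is a smooth projective variety, a class $\gamma\in A_0(X_{\C(Y)})$ has a value $\gamma(y)\in A_0(X_F)$ at every point $y\in Y(F)$, and $\alb(\gamma)$ is a morphism $Y\to A$. Our first theorem expresses boundedness in terms of such families.

\begin{thm}\label{theorem1}
The variety $X$ has bounded $\CH_0$ if and only if there are a smooth projective variety $Y$ and a class $\gamma\in A_0(X_{\C(Y)})$ such that
\begin{enumerate}
\item the map $Y(F)\to A_0(X_F)$, $y\mapsto\gamma(y)$, is surjective for every field $F\supseteq\C$, and
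\item the morphism $\alb(\gamma):Y\to A$ is surjective with rationally connected general fiber.
\end{enumerate}
\end{thm}

The substance of the statement is item (2). When $X$ is not uniruled, neither are its symmetric powers, and yet boundedness produces rationally connected fibers. From them we obtain the following description of the zero-cycles of $X$.

\begin{thm}\label{theorem2}
Assume that $X$ has bounded $\CH_0$. Then the following hold.
\begin{enumerate}
\item $X$ has a universal zero-cycle, and $A_0(X_F)\cong A(F)\oplus T(F)$ functorially in $F$.
\item There are a smooth projective \emph{unirational} variety $W$ and a class $\tau\in T(\C(W))$ such that $W(F)\to T(F)$, $w\mapsto \tau(w)$, is surjective for every $F$. Moreover, $T(F)$ is a direct summand of $A_0(W_F)$, functorially in $F$.
\item The group $H_1(X,\Z)$ is torsion-free.
\end{enumerate}
\end{thm}

\subsection{Application to the classification of surfaces}
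In dimension two we prove that these conditions force $T$ to vanish identically.

\begin{thm}\label{theorem3}
For a smooth projective complex surface $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has bounded $\CH_0$;
\item $\alb:A_0(X_F)\to A(F)$ is bijective for every field $F\supseteq \C$;
\item $T(\C)=0$, the group $H_1(X,\Z)$ is torsion-free, and $X$ has a universal zero-cycle.
\end{enumerate}
In particular, a surface with $q(X)=0$ has bounded $\CH_0$ if and only if its $\CH_0$ is universally trivial.
\end{thm}

Bloch's conjecture says that $T(\C)=0$ when $p_g(X)=0$. It was proved by Bloch, Kas and Lieberman \cite{BKL} for surfaces not of general type, and a proof for all surfaces is given in the recent preprint \cite{OAI}. With this input, theorem \ref{theorem3} says that \emph{a complex surface has bounded $\CH_0$ exactly when its Brauer group vanishes and it has a universal zero-cycle} (corollary \ref{cor:brauer}). The three theorems above do not depend on \cite{OAI}.

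\begin{remark}
For $q(X)=0$, the equivalence of (2) and (3) is known by work of Auel, Colliot-Th\'el\`ene and Parimala \cite{ACTP}, Voisin \cite{VoCub} and Kahn \cite{Kahn}. Our proof that (3) implies (2) adapts the K\"unneth argument of \cite{VoCub} to irregular surfaces. The main new implication is that (1) implies (3).
\end{remark}

\begin{remark}
In dimension at least three, theorem \ref{theorem2} gives necessary conditions only. We do not determine which unirational varieties have bounded $\CH_0$.
\end{remark}

\subsection{Outline}
Section \ref{2} collects what we need about families of zero-cycles and about rationally connected varieties.
In Section \ref{3} we use Riemann--Roch on curves in $X$ to show that boundedness amounts to the existence of a \emph{parameter space}, that is, of a pair $(Y,\gamma)$ satisfying item (1) of theorem \ref{theorem1}.

In Section \ref{4} we replace $Y$ by images of rational self-maps until its dimension stops dropping, as one does in the theory of canonical dimension \cite{BR}. On the resulting space, the sum of zero-cycles is realized by a rational map $Y\times Y\dashrightarrow Y$ which is dominant in each variable separately.

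Section \ref{5} studies varieties carrying such a map. The base of their maximal rationally connected fibration is birational to an abelian variety (corollary \ref{cor:mrc}), and those which are rationally connected are unirational (proposition \ref{prop:unirational}).
Theorems \ref{theorem1} and \ref{theorem2} are deduced in Section \ref{6}. Section \ref{7} contains the proof of theorem \ref{theorem3} and examples.

\subsection{Notation}
All fields have characteristic zero. A \emph{variety} is smooth, projective and geometrically connected, and it is defined over $\C$ unless another field is named. The generic point of $Y$, seen as a point with values in its function field, is denoted by $\eta_Y$.

We assume $\dim X\geq 1$ and fix a point $x_0\in X(\C)$. The Albanese morphism $a:X\to A$ is normalized by $a(x_0)=0$. A class defined over a field and its image over a larger field are denoted by the same symbol.

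\section{Preliminaries}\label{2}

\subsection{Families of zero-cycles}
In this subsection the varieties are defined over any field $k$ of characteristic zero.

A \emph{family of zero-cycles on $X$ parametrized by $Y$} is a class $\gamma\in\CH_0(X_{k(Y)})$. It is the restriction of a cycle of dimension $\dim Y$ on $Y\times X$, and this correspondence defines homomorphisms
\[
\gamma_*:\CH_0(Y_F)\longrightarrow \CH_0(X_F),
\]
functorial in the extension $F/k$. They depend only on $\gamma$. Indeed, up to rational equivalence, two choices of correspondence differ by a cycle supported on $D\times X$, with $D\subsetneq Y$ closed, and every zero-cycle on $Y_F$ can be moved off $D$. We refer to \cite[Chapter 16]{Ful} and \cite{KS} for this formalism.

For $y\in Y(F)$ we set $\gamma(y)=\gamma_*[y]$. Then $\gamma(\eta_Y)=\gamma$. If $\beta\in \CH_0(Y_{k(Y')})$, composition of correspondences gives
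\begin{equation}\label{eq:composition}
(\gamma_*\beta)_*=\gamma_*\circ\beta_* .
\end{equation}

A rational map $f:Y'\dashrightarrow Y$, dominant or not, is a point of $Y(k(Y'))$. We put $f^*\gamma=\gamma(f)$, a family parametrized by $Y'$. By \eqref{eq:composition},
\begin{equation}\label{eq:pullback}
(f^*\gamma)(y')=\gamma(f(y'))\qquad\text{whenever $f$ is defined at } y'\in Y'(F).
\end{equation}
At the remaining points we use the argument of Lang and Nishimura.

\begin{lemma}\label{lem:specialization}
Let $f:Y'\dashrightarrow Y$ be a rational map and let $\gamma$ be a family parametrized by $Y$. For every $y'\in Y'(F)$ there is a point $y\in Y(F)$ with $(f^*\gamma)(y')=\gamma(y)$.
\end{lemma}

\begin{proof}
After a base change we may assume $F=k$. Choose a variety $Y''$ and a birational morphism $\rho:Y''\to Y'$ such that $g=f\circ\rho$ is a morphism. A regular system of parameters at $y'$, ordered lexicographically, defines a valuation of $k(Y')$ with center $y'$ and residue field $k$. Its center on $Y''$ is a point $y''\in Y''(k)$ with $\rho(y'')=y'$. Since $\rho^*f^*\gamma=g^*\gamma$, two applications of \eqref{eq:pullback} give
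\[
(f^*\gamma)(y')=(g^*\gamma)(y'')=\gamma(g(y'')). \qedhere
\]
\end{proof}

\subsection{The Albanese map}
We return to $k=\C$. If $\gamma$ has degree zero, then $\alb(\gamma)\in A(\C(Y))$ is a rational map from $Y$ to an abelian variety, hence a morphism. We have
\begin{equation}\label{eq:alb}
\alb(\gamma(y))=\alb(\gamma)(y)\qquad\text{for all } y\in Y(F).
\end{equation}
To check this we may take $F$ algebraically closed. Both sides then extend to homomorphisms $\CH_0(Y_F)\to A(F)$. They agree on the points of a dense open set over which a cycle representing $\gamma$ is finite \'etale, and these points generate $\CH_0(Y_F)$.

\begin{remark}\label{rem:curve}
Suppose that $H^0(X,\Omega_X^2)=0$. Then $C=a(X)$ has dimension at most one, since otherwise some invariant $2$-form on $A$ would have non-zero pullback to $X$. If $C$ is a curve, it is smooth and $A$ is its Jacobian (see \cite[Prop.\ V.15]{Bea}; the argument uses only the universal property of $A$). If $C$ is a point, then $A=0$. In both cases $C$ has a $\C$-point, so
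\[
A_0(C_F)=A(F)\qquad\text{for every } F\supseteq \C.
\]
\end{remark}

\subsection{Rational curves and abelian varieties}
Here are the results from birational geometry that will be used.

\begin{fact}[\cite{Kol}, IV.5; \cite{GHS}, Cor.\ 1.4]\label{fact:mrc}
Every variety $Y$ has a maximal rationally connected fibration $\pi:Y\dashrightarrow B$. Its general fiber is rationally connected and $B$ is not uniruled. The map $\pi\times\pi$ is the corresponding fibration of $Y\times Y$, and a dominant rational map between two varieties descends to the bases of their fibrations.
\end{fact}

\begin{fact}[Graber--Harris--Starr \cite{GHS}, Thm.\ 1.1]\label{fact:ghs}
A proper morphism onto a smooth complex curve has a section if its general fiber is a rationally connected variety.
\end{fact}

\begin{fact}[\cite{Kol}, II.3 and IV.3; \cite{Deb}, Cor.\ 4.18]\label{fact:rc}
A rationally connected variety $W$ is simply connected and satisfies $A_0(W)=0$. It has a dense open subset $W_1$ such that, for $w\in W_1(\C)$, the derivatives at $0$ of the morphisms $\mathbb{P}^1\to W$ sending $0$ to $w$ span $T_wW$.
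\end{fact}

\begin{fact}[Boucksom--Demailly--P\u{a}un--Peternell \cite{BDPP}, Cor.\ 0.3]\label{fact:bdpp}
If $B$ is not uniruled, then $K_B$ is pseudo-effective.
\end{fact}

\begin{fact}[Kawamata \cite{Kaw}, Thm.\ 1 and Cor.\ 2]\label{fact:kawamata}
If $B$ has Kodaira dimension zero and $q(B)\geq\dim B$, then $B$ is birational to an abelian variety.
\end{fact}

\section{Parameter Spaces for zero-cycles}\label{3}

In this section and the next, $G$ denotes one of the two functors $F\mapsto A_0(X_F)$ and $F\mapsto T(F)$. We call the first one $A_0$. By \eqref{eq:alb}, a family $\gamma\in G(\C(Y))$ maps $Y(F)$ into $G(F)$.

\begin{definition}
A \emph{parameter space} for $G$ is a variety $Y$ together with a class $\gamma\in G(\C(Y))$ such that
\[
Y(F)\longrightarrow G(F),\qquad y\longmapsto\gamma(y),
\]
is surjective for every field $F\supseteq\C$.
\end{definition}

The goal of the section is the following.

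\begin{proposition}\label{prop:parameter}
The variety $X$ has bounded $\CH_0$ if and only if $A_0$ has a parameter space.
\end{proposition}

For $N\geq 1$, let $S_N\to\Sym^N X$ be a projective resolution of singularities. The generic point of $S_N$ corresponds to an \'etale subscheme of degree $N$ of $X_{\C(S_N)}$. Call its class $\sigma_N$.

\begin{lemma}\label{lem:effective}
A class of degree $N$ in $\CH_0(X_F)$ is effective if and only if it equals $\sigma_N(s)$ for some $s\in S_N(F)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset S_N\times X$ be the closure of the generic subscheme. It lies in the set of pairs $(s,x)$ such that $x$ is in the support of the cycle defined by $s$, so it is finite over $S_N$. For $s\in S_N(F)$ the intersection of $\Sigma_F$ with $\{s\}\times X_F$ is therefore proper, and $\sigma_N(s)$ is effective by \cite[Prop.\ 7.1]{Ful}.

Conversely, let $z=\sum m_iz_i$ be an effective cycle of degree $N$, the $z_i$ being closed points of $X_F$. Consider the \'etale $F$-algebra $E=\prod F(z_i)^{m_i}$ and the Weil restriction $R=R_{E/F}(X_E)$. This is an $F$-form of $X^N$. Its universal map $R\times_F\Spec(E)\to X_F$ defines a family $\beta$ of zero-cycles parametrized by $R$. The points $z_i$ give a point $r\in R(F)=X(E)$, and $\beta(r)=z$.

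The natural morphism $R\to \Sym^N X_F$ is dominant, so it lifts to a rational map $f:R\dashrightarrow (S_N)_F$. Comparing the generic cycles gives $f^*\sigma_N=\beta$. By lemma \ref{lem:specialization}, $z=\sigma_N(s)$ for some $s\in S_N(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parameter}]
Suppose that all classes of degree $N\geq 1$ are effective, over all fields. By lemma \ref{lem:effective}, $(S_N,\sigma_N-Nx_0)$ is a parameter space for $A_0$.

Conversely, let $(Y,\gamma)$ be a parameter space for $A_0$ and put $K=\C(Y)$. By Bertini's theorem \cite{AK}, some smooth, geometrically connected, projective curve in $X_K$ contains $x_0$ and the support of a cycle representing $\gamma$. Let $N\geq 1$ be at least its genus. Riemann--Roch on this curve shows that $\gamma+Nx_0$ is effective. By lemma \ref{lem:effective} we can write
\[
\gamma+Nx_0=f^*\sigma_N
\]
for a rational map $f:Y\dashrightarrow S_N$. Lemmas \ref{lem:specialization} and \ref{lem:effective} now show that $\gamma(y)+Nx_0$ is effective for every $F$ and every $y\in Y(F)$. A class of degree $n\geq N$ on $X_F$ has the form $\gamma(y)+nx_0$, so it is effective.
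\end{proof}

\begin{remark}\label{rem:birational}
A stable birational equivalence between $X$ and $X'$ gives isomorphisms $A_0(X_F)\cong A_0(X'_F)$ induced by a correspondence. By \eqref{eq:composition} they carry parameter spaces to parameter spaces. Hence boundedness is a stable birational invariant.
\end{remark}

\section{Minimal Parameter Spaces}\label{4}

\begin{definition}
A parameter space $(Y,\gamma)$ for $G$ is \emph{minimal} if every rational map $g:Y\dashrightarrow Y$ such that
\[
g^*\gamma=\gamma+c\qquad\text{for some } c\in G(\C)
\]
is dominant.
\end{definition}

\begin{lemma}\label{lem:minimal}
Let $(Y_0,\gamma_0)$ be a parameter space for $G$. There are a minimal parameter space $(Y,\gamma)$ for $G$ and a dominant rational map $h:Y_0\dashrightarrow Y$ with $h^*\gamma=\gamma_0$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim Y_0$. If $(Y_0,\gamma_0)$ is minimal, take $h=\id$.

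Otherwise there is a non-dominant $g$ with $g^*\gamma_0=\gamma_0+c$. Let $Y_1$ be a resolution of the closure of its image. Then $g$ factors as a dominant rational map $g_1:Y_0\dashrightarrow Y_1$ followed by a morphism $\nu:Y_1\to Y_0$. The class $\gamma_1=\nu^*\gamma_0-c$ lies in $G(\C(Y_1))$ and satisfies $g_1^*\gamma_1=\gamma_0$.

By lemma \ref{lem:specialization}, every value of $\gamma_0$ on $Y_0(F)$ is a value of $\gamma_1$ on $Y_1(F)$. So $(Y_1,\gamma_1)$ is a parameter space of smaller dimension, and we compose $g_1$ with the dominant map given by the induction hypothesis.
\end{proof}

\begin{definition}
An \emph{addition law} on a variety $Y$ is a rational map $\mu:Y\times Y\dashrightarrow Y$ such that $\mu(y,\cdot)$ and $\mu(\cdot,y)$ are dominant for general $y\in Y(\C)$.
\end{definition}

\begin{remark}\label{rem:differentials}
In characteristic zero, this means that both partial differentials of $\mu$ are isomorphisms at a general point of $Y\times Y$. We require neither associativity nor a neutral element.
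\end{remark}

\begin{proposition}\label{prop:law}
If $(Y,\gamma)$ is a minimal parameter space for $G$, then $Y$ has an addition law.
\end{proposition}

\begin{proof}
Let $p_1,p_2$ be the projections of $Y\times Y$. The class $p_1^*\gamma+p_2^*\gamma$ belongs to $G(\C(Y\times Y))$. Since $Y$ is a parameter space, there is a rational map $\mu:Y\times Y\dashrightarrow Y$ with
\[
\mu^*\gamma=p_1^*\gamma+p_2^*\gamma .
\]
For general $y\in Y(\C)$, the map $\mu$ is defined at the point $(y,\eta_Y)$. Evaluating there with \eqref{eq:pullback}, we see that $g=\mu(y,\cdot)$ satisfies $g^*\gamma=\gamma+\gamma(y)$. By minimality $g$ is dominant. The argument for $\mu(\cdot,y)$ is the same.
\end{proof}

\section{Varieties with an Addition Law}\label{5}

This section makes no reference to zero-cycles. We treat the two extreme cases, where the variety is not uniruled and where it is rationally connected.

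\subsection{The non-uniruled case}
An addition law provides many deformations of a dominant rational self-map. For surjective morphisms onto non-uniruled varieties, such deformations were described by Hwang, Kebekus and Peternell \cite{HKP}. The next proof follows their idea of testing the deformations against the positivity of the cotangent bundle.

\begin{proposition}\label{prop:abelian}
A variety $B$ which is not uniruled and has an addition law is birational to an abelian variety.
\end{proposition}

\begin{proof}
Let $\mu$ be the law and let $n=\dim B$. We may assume $n\geq 1$. The indeterminacy locus of $\mu$ has codimension at least two in $B\times B$. Hence, for general $b\in B(\C)$, the open set
\[
U=\{b'\in B:\ \mu \text{ is defined at } (b,b')\}
\]
has a complement of codimension at least two in $B$. Let $f=\mu(b,\cdot):U\to B$. The two partial differentials of $\mu$ along $\{b\}\times U$ are maps of vector bundles of rank $n$,
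\[
\alpha:T_bB\otimes\mathcal{O}_U\longrightarrow f^*T_B
\qquad\text{and}\qquad
df:T_U\longrightarrow f^*T_B .
\]
Since $b$ is general, both are generically isomorphisms, by remark \ref{rem:differentials}.

We claim that $\alpha$ is an isomorphism on all of $U$. Its determinant is a non-zero section of $f^*\mathcal{O}_B(-K_B)$. Let $D$ be the closure in $B$ of its divisor of zeros. Choose a variety $B'$ and a birational morphism $\rho:B'\to B$, which is an isomorphism over $U$, such that $f$ extends to a morphism $f':B'\to B$. Then
\[
\rho_*f'^*K_B\sim -D,
\]
because this holds on $U$. By fact \ref{fact:bdpp}, $K_B$ is pseudo-effective, and so is its pullback by the surjective morphism $f'$. For $H$ ample on $B$ we get
\[
-D\cdot H^{n-1}=f'^*K_B\cdot(\rho^*H)^{n-1}\geq 0 .
\]
As $D$ is effective, it is zero. This proves the claim.

The map $\alpha^{-1}\circ df:T_U\to\mathcal{O}_U^{\oplus n}$ is given by $n$ regular $1$-forms on $U$ whose wedge product is non-zero. They extend to $B$ across the complement of $U$. Thus $q(B)\geq n$ and $H^0(B,K_B)\neq 0$. On the other hand, $f$ is dominant and $f^*K_B$ is trivial, so for every $m\geq1$ we have an injection
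\[
H^0(B,mK_B)\hookrightarrow H^0(U,f^*\mathcal{O}_B(mK_B))\cong H^0(U,\mathcal{O}_U)=\C .
\]
Hence $B$ has Kodaira dimension zero, and fact \ref{fact:kawamata} applies.
\end{proof}

\begin{corollary}\label{cor:mrc}
If $Y$ has an addition law, there is a surjective morphism from $Y$ to an abelian variety whose general fiber is rationally connected.
\end{corollary}

\begin{proof}
Let $\pi:Y\dashrightarrow B$ be the maximal rationally connected fibration. The law $\mu$ is dominant, so by fact \ref{fact:mrc} there is a rational map $\overline\mu:B\times B\dashrightarrow B$ with $\overline\mu\circ(\pi\times\pi)=\pi\circ\mu$. For general $y$, the composite
\[
\overline\mu(\pi(y),\cdot)\circ\pi=\pi\circ\mu(y,\cdot)
\]
is dominant, and similarly in the other variable. So $\overline\mu$ is an addition law.

By proposition \ref{prop:abelian} we may take $B$ to be an abelian variety. Then $\pi$ is a morphism. Its general fiber is smooth and is birational to the general fiber of the original fibration, hence it is rationally connected.
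\end{proof}

\subsection{The rationally connected case}

\begin{proposition}\label{prop:unirational}
A rationally connected variety $W$ with an addition law is unirational.
\end{proposition}

\begin{proof}
We prove the following statement for $0\leq r\leq\dim W$, by induction on $r$:

\smallskip
\emph{For every dense open $W^\circ\subseteq W$ there are a dense open $V\subseteq \mathbb{A}^r$ and a morphism $f:V\to W^\circ$ whose differential is everywhere injective.}
\smallskip

The case $r=0$ is clear, and the case $r=\dim W$ is the proposition. Assume the statement for some $r<\dim W$, and fix $W^\circ$.

Let $W_1$ be as in fact \ref{fact:rc}. Let $\Omega\subseteq W\times W_1$ be the dense open set where the law $\mu$ is defined, takes values in $W^\circ$, and has invertible partial differentials $d_1\mu$ and $d_2\mu$. Apply the induction hypothesis to the open set $p_1(\Omega)$, obtaining $f:V\to p_1(\Omega)$. Pick $v\in V(\C)$ and $w\in W_1(\C)$ with $(f(v),w)\in\Omega$. Taking differentials at these points, we get a subspace
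\[
L=(d_2\mu)^{-1}\big(d_1\mu(df(T_vV))\big)\subset T_wW
\]
of dimension $r<\dim W$. By fact \ref{fact:rc} there is a morphism $g:\mathbb{P}^1\to W$ with $g(0)=w$ and $g'(0)\notin L$. The map $\mu\circ(f\times g)$ is defined at $(v,0)$, sends this point into $W^\circ$, and has rank $r+1$ there. Its restriction to a neighbourhood of $(v,0)$ in $\mathbb{A}^{r+1}$ completes the induction.
\end{proof}

\section{Structure of Bounded Chow groups}\label{6}

\begin{theorem}[Theorem \ref{theorem1}]\label{thm:fibration}
The variety $X$ has bounded $\CH_0$ if and only if $A_0$ has a parameter space $(Y,\gamma)$ such that $\alb(\gamma):Y\to A$ is surjective with rationally connected general fiber.
\end{theorem}

\begin{proof}
The condition is sufficient by proposition \ref{prop:parameter}.

Assume that $X$ has bounded $\CH_0$, with bound $N\geq 1$. Apply lemma \ref{lem:minimal} to $(S_N,\sigma_N-Nx_0)$. We obtain a minimal parameter space $(Y,\gamma)$ and a dominant map $h:S_N\dashrightarrow Y$ with $h^*\gamma=\sigma_N-Nx_0$. By proposition \ref{prop:law} and corollary \ref{cor:mrc}, there is a surjective morphism $\pi:Y\to B$ to an abelian variety, with rationally connected general fiber. It remains to identify $B$ with $A$.

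The morphism $\alb(\gamma)$ contracts all rational curves. So it is constant on the general fiber of $\pi$, and it equals $u\circ\pi$ for a morphism $u:B\to A$.

Let $a_N=\alb(\sigma_N-Nx_0):S_N\to A$. It is induced by $(x_1,\dots,x_N)\mapsto\sum a(x_i)$, and it is surjective because $S_N(\C)\to A_0(X)\to A(\C)$ is. The composite
\[
X^N\dashrightarrow S_N\overset{h}{\dashrightarrow} Y\overset{\pi}{\longrightarrow} B
\]
factors through $\Alb(X^N)=A^N$. Being symmetric, it factors through the sum $A^N\to A$. Thus $\pi\circ h=s\circ a_N$ for a morphism $s:A\to B$, which is surjective since $h$ and $\pi$ are dominant. By \eqref{eq:alb},
\[
u\circ s\circ a_N=\alb(\gamma)\circ h=a_N .
\]
Hence $u\circ s=\id_A$. As $s$ is surjective, $s$ and $u$ are isomorphisms.
\end{proof}

We now prove the three items of theorem \ref{theorem2} in turn. Until the end of the section $X$ has bounded $\CH_0$, the pair $(Y,\gamma)$ is as in theorem \ref{thm:fibration}, and $\pi=\alb(\gamma)$. By the theorem of Mumford and Roitman, remark \ref{rem:curve} applies to $C=a(X)$.

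\subsection{The universal zero-cycle}

\begin{proposition}\label{prop:splitting}
There is a family $\delta\in A_0(X_{\C(C)})$ such that $\alb(\delta)$ is the inclusion of $C$ in $A$. Consequently
\[
A_0(X_F)=\delta_*A_0(C_F)\oplus T(F)\cong A(F)\oplus T(F)
\]
for every $F$, and $X$ has a universal zero-cycle.
\end{proposition}

\begin{proof}
If $C$ is a point, take $\delta=0$. Otherwise, choose $t\in A(\C)$ in the dense open set over which the fibers of $\pi$ are smooth and rationally connected. The translate $C+t$ contains $t$. By fact \ref{fact:ghs} there is a morphism $\varphi:C\to Y$ with $\pi(\varphi(c))=c+t$. Put
\[
\delta=\varphi^*\gamma-\gamma(\varphi(0)).
\]
By \eqref{eq:alb} we have $\alb(\delta(c))=c$ for every point $c$ of $C$.

It follows that $\alb\circ\,\delta_*$ is the identity of $A_0(C_F)=A(F)$, which gives the decomposition. The image under $\delta_*$ of $\eta_A\in A(\C(A))$ is a universal zero-cycle.
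\end{proof}

Consider the family
\begin{equation}\label{eq:projector}
e=\eta_X-x_0-a^*\delta\ \in\ T(\C(X)).
\end{equation}
It acts on $\CH_0(X_F)$ by $e_*z=z-\deg(z)x_0-\delta_*a_*z$. For $z\in T(F)$ the class $a_*z\in A_0(C_F)=A(F)$ vanishes. Hence $e_*$ is a projector of $\CH_0(X_F)$ onto $T(F)$.

\subsection{The Albanese kernel}

\begin{proposition}\label{prop:kernel}
The functor $T$ has a parameter space $(W,\tau)$ with $W$ unirational. There is a rational map $j:X\dashrightarrow W$ with $j^*\tau=e$, and $j_*$ identifies $T(F)$ with a direct summand of $A_0(W_F)$.
\end{proposition}

\begin{proof}
Let $\iota:Y_t\hookrightarrow Y$ be a smooth rationally connected fiber of $\pi$, over $t\in A(\C)$, and pick $y_t\in Y_t(\C)$. By \eqref{eq:alb}, the family $\gamma_t=\iota^*\gamma-\gamma(y_t)$ lies in $T(\C(Y_t))$.

Let $z\in T(F)$. Since $Y$ is a parameter space for $A_0$, we have $z+\gamma(y_t)=\gamma(y)$ for some $y\in Y(F)$. Applying $\alb$ gives $\pi(y)=t$. So $y\in Y_t(F)$ and $z=\gamma_t(y)$. This shows that $(Y_t,\gamma_t)$ is a parameter space for $T$.

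By lemma \ref{lem:minimal}, $Y_t$ dominates a minimal parameter space $(W,\tau)$ for $T$. The variety $W$ is then rationally connected, and it has an addition law by proposition \ref{prop:law}. By proposition \ref{prop:unirational} it is unirational.

Finally, $e\in T(\C(X))$ is the value of $\tau$ at some point $j\in W(\C(X))$. By \eqref{eq:composition} we have $\tau_*\circ j_*=e_*$, and this is the identity on $T(F)$. So $e_*\circ\tau_*$ is a retraction for $j_*:T(F)\to A_0(W_F)$.
\end{proof}

\subsection{The first homology group}

\begin{proposition}\label{prop:torsion}
The group $H_1(X,\Z)$ is torsion-free.
\end{proposition}

\begin{proof}
We use the method of Bloch and Srinivas \cite{BS}. By \eqref{eq:projector} and proposition \ref{prop:kernel}, we have $\eta_X=x_0+a^*\delta+j^*\tau$. The localization sequence turns this into an equality
\[
\Delta_X=X\times x_0+\Gamma_1+\Gamma_2+\Gamma_3\qquad\text{in }\CH_{\dim X}(X\times X).
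\]
Here $\Gamma_1$ is the composite of $a:X\to C$ with a correspondence from $C$ to $X$. The cycle $\Gamma_2$ is a composite of correspondences from $X$ to $W$ and from $W$ to $X$. The cycle $\Gamma_3$ is supported on $D\times X$, with $D\subsetneq X$ closed.

Let these correspondences act on a class $\chi\in H^1(X,\Z/n)$, pulled back from the second factor. The term $X\times x_0$ acts by zero. So does $\Gamma_2$, whose action factors through $H^1(W,\Z/n)=0$ (fact \ref{fact:rc}). The class $\Gamma_3^*\chi$ vanishes on $X\setminus D$, hence it vanishes, since $\pi_1(X\setminus D)\to\pi_1(X)$ is surjective. Therefore
\[
\chi=\Gamma_1^*\chi\in a^*H^1(C,\Z/n).
\]
Every class in $H^1(C,\Z/n)$ lifts to an integral class. So $H^1(X,\Z)\to H^1(X,\Z/n)$ is surjective for all $n$, which means that $H_1(X,\Z)$ has no torsion.
\end{proof}

Propositions \ref{prop:splitting}, \ref{prop:kernel} and \ref{prop:torsion} together prove theorem \ref{theorem2}.

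\section{Surfaces with Bounded Chow group}\label{7}

In this section $X$ is a surface.

\subsection{Vanishing of the Albanese kernel}

\begin{proposition}\label{prop:vanishing}
Assume that $T(\C)=0$, that $H_1(X,\Z)$ is torsion-free, and that $X$ has a universal zero-cycle. Then $\alb:A_0(X_F)\to A(F)$ is bijective for every $F\supseteq\C$.
\end{proposition}

\begin{proof}
Evaluating the universal zero-cycle at the points of $A(F)$ shows that $\alb$ is surjective, by \eqref{eq:alb}.

Since $T(\C)=0$, Mumford's theorem \cite{Mum} gives $p_g(X)=0$, so remark \ref{rem:curve} applies. Let $\delta$ be the pullback of the universal zero-cycle to $C$ (take $\delta=0$ if $C$ is a point), and define $e$ by \eqref{eq:projector}. As before, $e_*$ is a projector onto $T(F)$. It is therefore enough to prove that $e=0$. We show that $e$ is both torsion and divisible.

\smallskip
\textbf{Step 1: $e$ is torsion.}
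The surface $X$ is defined over a countable algebraically closed subfield $k_0\subset \C$. An algebraic closure of $\C(X)$ is isomorphic to $\C$ over $k_0$, so $T$ vanishes on it. Hence $e$ becomes zero over a finite extension of $\C(X)$. If $n$ is the degree of this extension, then $ne=0$.

\smallskip
\textbf{Step 2: $e$ is the restriction of a homologically trivial cycle on $X\times X$.}
By Poincar\'e duality $H^*(X,\Z)$ is torsion-free, so
\[
H^4(X\times X,\Z)=\bigoplus_{i=0}^4 H^i(X,\Z)\otimes H^{4-i}(X,\Z).
\]
For a cycle $Z$ of codimension two, write $[Z]_i$ for the $i$-th component of its class. The component $[Z]_0$ is the degree of $Z$ over the first factor, and $[Z]_1$ is the endomorphism of $H_1(X,\Z)$ induced by $Z$. Exchanging the two factors exchanges the components $i$ and $4-i$.

If $C$ is a point, set $\Gamma=0$. Otherwise extend $\delta$ to a $1$-cycle on $C\times X$, and let $\Gamma$ be its flat pullback by $a\times\id$. In both cases $\Gamma$ has the following properties.
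\begin{itemize}
\item Its support projects to a subset of dimension at most one of the second factor. So the transpose ${}^t\Gamma$ does not dominate the first factor.
\item $[\Gamma]_3=[\Gamma]_4=0$, because $\Gamma$ comes from $C\times X$.
\item $[\Gamma]_0=0$, because $\delta$ has degree zero.
\item $[\Gamma]_1=[\Delta_X]_1$, because $\Gamma$ induces the identity on $A$ and $H_1(X,\Z)=H_1(A,\Z)$.
\end{itemize}
It follows that the class of
\[
\Delta_X-X\times x_0-\Gamma-{}^t\Gamma
\]
has components only for $i=2$ and $i=4$. The latter is a multiple of the class of $x_0\times X$. Since $p_g(X)=0$, the group $H^2(X,\Z)$ is generated by classes of curves, so the former is an integral combination of products of curves.

Subtracting these cycles, we obtain a homologically trivial cycle $Z$. Neither they nor ${}^t\Gamma$ dominate the first factor, so $Z$ restricts to $e$ on $X_{\C(X)}$.

\smallskip
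\textbf{Step 3: $e$ is zero.}
Let $H\subset X$ be a smooth ample curve. Its Jacobian surjects onto $A$ and $T(\C)=0$, so $\CH_0(X)$ is supported on $H$. Hence $\CH_0(X\times X)$ is supported on the surface $H\times H$. On a complex variety whose $\CH_0$ is supported on a surface, homological and algebraic equivalence coincide for cycles of codimension two, with integral coefficients \cite[Thm.\ 1(ii)]{BS}. So $Z$ is algebraically trivial.

The group of algebraically trivial classes is generated by images of Jacobians, hence it is divisible. Thus $e=ne'$ for some $e'\in\CH_0(X_{\C(X)})$, with $n$ as in step 1. Since $e\in T(\C(X))$, we conclude that
\[
e=e_*(e)=n\,e_*(e')=(ne)_*(e')=0. \qedhere
\]
\end{proof}

\begin{corollary}[Theorem \ref{theorem3}]\label{cor:surfaces}
Conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of theorem \ref{theorem3} are equivalent.
\end{corollary}

\begin{proof}
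Assume (1). By theorem \ref{theorem2}, $X$ has a universal zero-cycle and $H_1(X,\Z)$ is torsion-free. Moreover $T(\C)$ is a summand of $A_0(W)$, which is zero by fact \ref{fact:rc}. This gives (3).

Proposition \ref{prop:vanishing} shows that (3) implies (2).

Assume (2), and let $\gamma\in A_0(X_{\C(A)})$ be the preimage of $\eta_A$. By \eqref{eq:alb}, the map $A(F)\to A_0(X_F)$ given by $\gamma$ is inverse to $\alb$. So $(A,\gamma)$ is a parameter space for $A_0$, and (1) follows from proposition \ref{prop:parameter}.
\end{proof}

\begin{corollary}\label{cor:brauer}
Let $X$ be a complex surface for which Bloch's conjecture holds; by \cite{BKL} this includes all surfaces not of general type, and by \cite{OAI} all surfaces. Then $X$ has bounded $\CH_0$ if and only if $\Br(X)=0$ and $X$ has a universal zero-cycle. The second condition is automatic when $q(X)=0$.
\end{corollary}

\begin{proof}
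The group $\Br(X)$ is an extension of $H^3(X,\Z)_{\mathrm{tors}}\cong H_1(X,\Z)_{\mathrm{tors}}$ by $(\mathbb{Q}/\Z)^{b_2-\rho}$, where $\rho$ is the Picard number. So it vanishes if and only if $p_g(X)=0$ and $H_1(X,\Z)$ is torsion-free. By Mumford's theorem and Bloch's conjecture, $p_g(X)=0$ is equivalent to $T(\C)=0$. Now apply theorem \ref{theorem3}.
\end{proof}

\subsection{Examples}
Enriques surfaces and classical Godeaux surfaces have first homology group $\Z/2$ and $\Z/5$ respectively. So their $\CH_0$ is unbounded, although it equals $\Z$ over every algebraically closed extension of $\C$.

Among bielliptic surfaces both behaviours occur. For $n\in\{2,3,4,6\}$, let $E$ and $E'$ be elliptic curves such that $E'$ admits multiplication by a primitive $n$-th root of unity $\zeta$. Set
\[
X_n=(E\times E')/(\Z/n),
\]
where a generator acts on $E$ by a translation of order $n$ and on $E'$ by $\zeta$.

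\begin{corollary}
The surface $X_6$ has bounded $\CH_0$. The surfaces $X_2$, $X_3$ and $X_4$ do not.
\end{corollary}

\begin{proof}
We have $p_g(X_n)=0$, and $T(\C)=0$ by \cite{BKL}. The Albanese morphism is the fiber bundle $X_n\to E/(\Z/n)$, with fiber $E'$. The origin of $E'$ defines a section, hence a universal zero-cycle. The section also gives
\[
H_1(X_n,\Z)\cong\Z^2\oplus H_1(E',\Z)/(\zeta-1)H_1(E',\Z).
\]
The last summand has order $|\zeta-1|^2$, which is $4,3,2,1$ for $n=2,3,4,6$. We conclude by theorem \ref{theorem3}.
\end{proof}

\begin{remark}
Alexandrou \cite{Ale} has constructed a surface with $T(\C)=0$ and no universal zero-cycle. Theorem \ref{theorem2} shows that its $\CH_0$ is unbounded.
\end{remark}

\end{document}
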